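# Beyond domination: an explicit rule and general positivity for triple Grothendieck coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Samuel gave a positive formula for the triple Schubert coefficient $c_{u,v}^w(y;z)$ when $u$ dominates $w$. We extend it from Schubert to Grothendieck polynomials and to a strictly larger class of pairs $(u,w)$. We then prove that every triple Grothendieck coefficient has a positive expansion, which can be taken squarefree. This proves a conjecture of Gao and Xiong.

## 1. Introduction

Put $a\ominus b=(a-b)/(1+\beta b)$, and let $\mathfrak G_w(x;y)$ be the double Grothendieck polynomial. Define coefficients by
$$\mathfrak G_u(x;y)\,\mathfrak G_v(x;z)=\sum_w c_{u,v}^w(y;z)\,\mathfrak G_w(x;y).$$
At $\beta=0$ these are the triple Schubert coefficients. They vanish unless $u\le w$ in Bruhat order. Throughout, we choose $n$ with $u,v,w\in S_n$ and put $d=\ell(u)+\ell(v)-\ell(w)$.

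### Previous results

Let $u\le w$, and let the smallest letter have position $p$ in $u$ and position $q\ge p$ in $w$. Then $u$ *dominates* $w$ if $u(p)<\dots<u(q)$ and the same condition holds recursively after that letter is deleted. A $132$-avoiding $u$ dominates every $w\geq u$.

* For $\beta=0$, Samuel [S2, Theorem 1.1] gave an explicit formula, positive in the differences $y_i-z_j$, for arbitrary $v$ when $u$ dominates $w$. Spink and Tewari [ST] had treated the same pairs, called well-aligned, when $\beta=y=z=0$.
* Other positive formulas with two alphabets restrict $v$. See [S1] for $\beta=0$. For general $\beta$, see Fan, Guo and Xiong [FGX] for separated descents and [TQ] for Pieri formulas.
* For $\beta=0$ and all triples, Gao and Xiong [GX] proved that $c_{u,v}^w\in\mathbb N[y_i-z_j]$. They conjectured that $c_{u,v}^w\in\mathbb N[\beta][y_i\ominus z_j]$ in general.
* The K-theoretic positivity theorems of Anderson, Griffeth and Miller [AGM] and of Anderson [An] use a linearly independent set of characters. The characters corresponding to the $y_i\ominus z_j$ are linearly dependent.

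### The explicit rule

Regard $u$ and $w$ as words on a common alphabet, without relabelling after deletions. Consider three moves on the pair $(u,w)$.

* $\mathsf A_i$: if $u(i)<u(i+1)$ and $w(i)>w(i+1)$, replace $w$ by $ws_i$.
* $\mathsf B_i$: under the same hypothesis, replace $u$ by $us_i$.
* $\mathsf R_p$: if $u(p)=w(p)=a$, and $u$ and $w$ have equally many letters smaller than $a$ before position $p$, delete $a$ from both.

A *weak reduction* is a sequence of moves ending at the pair of empty words. A *reduction* is a weak reduction with no move $\mathsf B_i$.

For $\sigma,\rho\in S_m$, write $\sigma\prec_p\rho$ if $\rho(k)\in J_k(\sigma)$ for all $k$. The intervals $J_k(\sigma)$ are defined as follows.

* For $k\le p$, put $J_k(\sigma)=[\sigma(k),h_k)$. Here $h_k$ is the least letter of $\sigma$ greater than $\sigma(k)$ in positions $k+1,\dots,p$, or $\infty$ if there is none.
* For $k>p$, put $J_k(\sigma)=[h_k,\sigma(k)]$. Here $h_k$ is the greatest letter of $\sigma$ less than $\sigma(k)$ in positions $p+1,\dots,k-1$, or $0$ if there is none.

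A letter $j$ *stays* if $\sigma^{-1}(j)=\rho^{-1}(j)>p$. It *moves left* if $\sigma^{-1}(j)>\rho^{-1}(j)$. For $\sigma\in S_n$, let $\iota_p\sigma\in S_{n+1}$ be obtained by inserting $n+1$ at position $p$.

Fix a weak reduction with $r$ moves. A *path* is a sequence $P=(v_0,\dots,v_r)$ in $S_n$, from $v_0=v$ to the identity $v_r=e$, subject to two conditions.

* If move $k$ is $\mathsf A_i$ or $\mathsf B_i$, then $v_{k-1}$ has a descent at $i$, and $v_k\in\{v_{k-1},v_{k-1}s_i\}$.
* If move $k$ is $\mathsf R_p$, then $v_{k-1}\prec_p\iota_pv_k$ in $S_{n+1}$.

Let $Q(P)$ be the set of $(a,j)\in[n]^2$ such that $j$ stays at the step deleting $a$. Let $Q'(P)$ be the set of $(a,j)\in[n]^2$ such that $j$ moves left at that step.

**Theorem A.** *For any reduction of $(u,w)$ and any $v$, every path has $|Q(P)|\ge d$, and*
$$c_{u,v}^w(y;z)=\sum_P\beta^{|Q(P)|-d}\prod_{(a,j)\in Q(P)}(y_a\ominus z_j)\prod_{(a,j)\in Q'(P)}\bigl(1+\beta(y_a\ominus z_j)\bigr).$$
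*At $\beta=0$, the same statement holds for any weak reduction.*

**Proposition 1.** *A pair $u\le w$ in $S_n$ has a reduction in each of the following cases:*

1. *$u$ dominates $w$;*
2. *$u$ avoids $213$;*
3. *$\ell(w)=\ell(u)+1$.*

*It has a weak reduction if $w$ avoids $231$ or avoids $312$.*

Case 1 at $\beta=0$ is the setting of Samuel's theorem. Our class is strictly larger even at $\beta=0$: for example, it contains the non-dominating pair $(1342,4231)$. For general $\beta$, case 1 gives the whole product $\mathfrak G_u(x;y)\mathfrak G_v(x;z)$ for $132$-avoiding $u$ and arbitrary $v$.

### Positivity for all triples

Multiplying out Theorem A gives a positive sum of squarefree monomials in the $y_i\ominus z_j$. Such an expansion exists with no hypothesis on the permutations.

**Theorem B.** *For all $u,v,w\in S_n$ there are nonnegative integers $m_D$ and $m'_D$, zero when $|D|<d$, such that*
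$$c_{u,v}^w(y;z)=\sum_{D\subseteq[n]^2}m_D\,\beta^{|D|-d}\prod_{(i,j)\in D}(y_i\ominus z_j),\tag{a}$$
$$c_{u,v}^w(y;y)=\sum_{D\subseteq\{(i,j)\in[n]^2:\ i>j\}}m'_D\,\beta^{|D|-d}\prod_{(i,j)\in D}(y_i\ominus y_j).\tag{b}$$

Part (a) proves the Gao–Xiong conjecture in a stronger form. Part (b) sharpens the positivity of [AGM] in type A. It was known at $\beta=0$, by an observation of Knutson recorded in [An], and for Grassmannians, by Pechenik and Yong [PY].

The integers in Theorem B come from dimensions of spaces of sections. We do not give a combinatorial rule for them in general. Such a rule would solve the Littlewood–Richardson problem for Schubert polynomials.

The proof of Theorem A follows the strategy of [BS, ST, S2], which combines divided differences with substitutions. The proof of Theorem B uses Kawamata–Viehweg vanishing, as in [Br1, AGM]. It removes one coordinate at a time, in the spirit of geometric vertex decomposition [KMY].

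## 2. Conventions and standard facts

Put $X_i=1+\beta x_i$, and define $Y_i$ and $Z_i$ similarly. Set
$$G_w(X;Z)=\beta^{\ell(w)}\mathfrak G_w(x;z),\qquad C_{u,v}^w=\beta^dc_{u,v}^w,\qquad q_{ij}=Y_i/Z_j-1=\beta(y_i\ominus z_j).$$
Then $C_{u,v}^w$ is the coefficient of $G_w(X;Y)$ in $G_u(X;Y)G_v(X;Z)$.

The coefficient $c_{u,v}^w$ is regular at $\beta=0$. Hence any nonnegative polynomial in the $q_{ij}$ representing $C_{u,v}^w$ has no terms of degree less than $d$: set all $y_i=1$ and all $z_j=0$, so that $q_{ij}=\beta$. It therefore suffices to work with $C_{u,v}^w$.

We have $G_{w_0}=\prod_{i+j\le n}(X_i/Z_j-1)$. Define
$$\pi_if=\frac{X_{i+1}f-X_i\,s_i^Xf}{X_i-X_{i+1}},\qquad \varpi_jf=\frac{Z_jf-Z_{j+1}\,s_j^Zf}{Z_{j+1}-Z_j},$$
where the superscript indicates which variables are exchanged. Then $\pi_iG_w=G_{ws_i}$ if $ws_i<w$, and $\pi_iG_w=-G_w$ otherwise. Likewise, $\varpi_jG_w=G_{s_jw}$ if $s_jw<w$, and $\varpi_jG_w=-G_w$ otherwise. Thus $\hat\pi_i=\pi_i+1$ satisfies
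$$\hat\pi_iG_w=\begin{cases}G_{ws_i}+G_w&\text{if }ws_i<w,\\0&\text{otherwise.}\end{cases}\tag{1}$$
The $G_w$ with $w\in S_n$ form a basis for the span of the monomials $X^\alpha$ with $0\le\alpha_i\le n-i$.

Let $\mathcal F$ be the variety of complete flags in $V=\mathbb C^n$. The diagonal torus acts on the basis vector $e_i$ by the character $Y_i$, and $X_i$ denotes the class of $F_i/F_{i-1}$. Let $\Omega^w=\overline{BwB/B}$ and $\Omega_u=\overline{B^-uB/B}$. We use the following facts [Br1, Br2, FL, GK].

**(F1)** $G_u(X;Y)$ represents $(-1)^{\ell(u)}[\mathcal O_{\Omega_u}]$ for $u\in S_n$. The other Grothendieck polynomials in $X_1,\dots,X_n$ represent zero. A Laurent polynomial represents zero exactly when it vanishes whenever $X$ is a permutation of $Y$.

**(F2)** Under the equivariant Euler characteristic $\chi$, the basis dual to the $[\mathcal O_{\Omega_w}]$ is
$$\xi^w=[\mathcal O_{\Omega^w}(-\partial\Omega^w)]=\sum_{\sigma\le w}(-1)^{\ell(w)-\ell(\sigma)}[\mathcal O_{\Omega^\sigma}].$$

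**(F3)** The intersection $\Omega_u^\sigma=\Omega_u\cap\Omega^\sigma$ is empty unless $u\le\sigma$. In that case it is reduced of dimension $\ell(\sigma)-\ell(u)$, with class $[\mathcal O_{\Omega_u}][\mathcal O_{\Omega^\sigma}]$.

**(F4)** Schubert varieties have rational singularities. A Bott–Samelson resolution $\widetilde\Omega^w\to\Omega^w$ has a $B$-stable boundary $\Gamma$ with simple normal crossings (snc). The class of $\mathcal O(-\Gamma)$ pushes forward to $\xi^w$. Some combination $\Gamma_0$ of the components of $\Gamma$, with all coefficients positive, is ample.

## 3. The moves

For a polynomial $f$ in $X_1,\dots,X_n$, let $\phi_w(f)$ be the coefficient of $G_w(X;Y)$ in $f$. Put $\Phi_u^w(f)=\phi_w(G_u(X;Y)f)$. By (F1)–(F3),
$$\Phi_u^w(f)=(-1)^{\ell(w)-\ell(u)}\chi\bigl(\xi^w[\mathcal O_{\Omega_u}]f\bigr)=\sum_{u\le\sigma\le w}(-1)^{\ell(\sigma)-\ell(u)}\chi(\Omega_u^\sigma,f).\tag{2}$$
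For words on an alphabet $a_1<\dots<a_k$, we use the same definition with parameters $Y_{a_1},\dots,Y_{a_k}$. Write
$$R_p^tf=f(X_1,\dots,X_{p-1},t,X_p,X_{p+1},\dots).$$

**Lemma 2.**

1. *If $\mathsf A_i$ applies, then $\Phi_u^w=\Phi_u^{ws_i}\circ\hat\pi_i$.*
2. *If $\mathsf R_p$ deletes $a$ and produces $(u',w')$, then $\Phi_u^w=\Phi_{u'}^{w'}\circ R_p^{Y_a}$.*

*Proof.* Equation (1) gives $\phi_w=\phi_{ws_i}\circ\hat\pi_i$ when $ws_i<w$. When $us_i>u$, the polynomial $G_u$ is symmetric in $X_i,X_{i+1}$, so multiplication by it commutes with $\hat\pi_i$. This proves part 1.

For part 2, let $V'$ be spanned by the $e_j$ with $j\ne a$. Following [BS], define a closed embedding $\psi:\mathrm{Fl}(V')\to\mathcal F$ by
$$\psi(F')_i=F'_i\quad(i<p),\qquad \psi(F')_i=F'_{i-1}\oplus\mathbb Ce_a\quad(i\ge p).$$
Then $\psi^*=R_p^{Y_a}$.

Let $k$ be the common number of letters smaller than $a$ before position $p$. Write $V_{<a}$ for the span of the $e_j$ with $j<a$, and similarly for the other inequalities. Every $F\in\Omega_u^w$ satisfies
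$$\dim(F_{p-1}\cap V_{<a})\ge k,\qquad \dim(F_{p-1}\cap V_{>a})\ge p-1-k,$$
$$\dim(F_p\cap V_{\le a})\ge k+1,\qquad \dim(F_p\cap V_{\ge a})\ge p-k.$$
The first line gives $F_{p-1}\subseteq V'$, and the second gives $e_a\in F_p$. So $\Omega_u^w$ lies in the image of $\psi$. In particular, every $\sigma\in[u,w]$ has $\sigma(p)=a$.

By the rank criterion, inserting $a$ at position $p$ preserves and reflects Bruhat order. Thus deletion is a bijection $\sigma\mapsto\sigma'$ from $[u,w]$ to $[u',w']$. Since $\psi$ is $GL(V')$-equivariant, it maps each Schubert cell, and each opposite cell, into the corresponding cell of $\mathcal F$. It therefore identifies $\Omega_{u'}^{\sigma'}$ with $\Omega_u^\sigma$. The sums in (2) now agree term by term. ∎

**Proof of Proposition 1.** All three moves preserve the relation $u\le w$, by the lifting property of Bruhat order and the rank criterion.

In case 1, let the smallest letter have positions $p\le q$ in $u$ and $w$. Apply $\mathsf A_{q-1},\dots,\mathsf A_p,\mathsf R_p$, and repeat.

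Reversing both words and the order of the alphabet takes reductions to reductions. It exchanges the patterns $132$ and $213$, which gives case 2.

In case 3, $w$ is obtained from $u$ by exchanging two letters, and no letter is between them in both position and value. All other letters can therefore be deleted. Then apply $\mathsf A_1,\mathsf R_1,\mathsf R_1$.

Finally, $(u,w)\mapsto(ww_0,uw_0)$ takes weak reductions to weak reductions, exchanging moves of types $\mathsf A$ and $\mathsf B$. The last assertion follows from cases 1 and 2. ∎

## 4. Proof of Theorem A

We need a Pieri rule in a particular closed form. For other K-theoretic Pieri rules see [LS, TQ], and for their relation to substitutions see [LRS]. We give a direct proof.

Let $t$ be a new variable, and put $\tau_j=t/Z_j$ and $q_j=\tau_j-1$. For $\sigma\prec_p\rho$ define
$$g(\sigma,\rho)=\prod_{j\text{ stays}}q_j\prod_{j\text{ moves left}}\tau_j.$$

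**Lemma 3.** *Let $\sigma\in S_m$ and $1\le p<m$, and put $H=\prod_{k=p+1}^m(t/X_k-1)$. Then*
$$H\,G_\sigma(X;Z)\equiv\sum_{\rho\in S_m:\ \sigma\prec_p\rho}g(\sigma,\rho)\,G_\rho(X;Z)\tag{3}$$
*modulo the Laurent polynomials that vanish whenever $X$ is a permutation of $Z$.*

*Proof.* The operators $\varpi_j$, and $\pi_i$ for $i\ne p$, preserve this ideal and commute with multiplication by $H$. Call the sets of positions $[1,p]$ and $[p+1,m]$ the two blocks.

For $\sigma=w_0$, only $\rho=w_0$ occurs. The polynomial $G_{w_0}$ vanishes at every permutation of $Z$ except the reversal, where $H=q_1\cdots q_{m-p}$. So (3) holds for $w_0$.

*Step 1: permutations decreasing on both blocks.* Any such permutation $\sigma^-\ne w_0$ has a letter $j$ at a position $b\le p$ and the letter $j+1$ at a position $c>p$. Then $\sigma=s_j\sigma^-$ is longer and also decreases on both blocks. We assume (3) for $\sigma$ and apply $\varpi_j$.

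For these permutations, $\sigma\prec_p\rho$ just says that $\rho(k)\ge\sigma(k)$ for $k\le p$ and $\rho(k)\le\sigma(k)$ for $k>p$. Group the $\rho$ into pairs $\rho^-<\rho^+=s_j\rho^-$. Let $b'<c'$ be the positions of $j$ and $j+1$ in $\rho^-$.

The inequalities relating $\sigma$ or $\sigma^-$ to $\rho^+$ or $\rho^-$ agree outside the positions in $\{b,c\}\cap\{b',c'\}$. If these common inequalities fail, the pair contributes to neither sum. Suppose they hold.

A position $k\in\{b',c'\}\setminus\{b,c\}$ has $\sigma(k)<j$ if $k\le p$, and $\sigma(k)>j+1$ if $k>p$. In both cases $b<k<c$. Hence $b\le b'<c'\le c$. It follows that $\sigma^-\prec_p\rho^\pm$ and $\sigma\prec_p\rho^+$, while $\sigma\prec_p\rho^-$ holds exactly when $b'\ne b$ and $c'\ne c$.

Let $\gamma$ stand for $q$ if $c'=c$, and for $\tau$ otherwise. Up to a common factor free of $Z_j$ and $Z_{j+1}$, the pair contributes
$$\gamma_jG_{\rho^+}+\mathbf 1_{b'\ne b,\ c'\ne c}\,\tau_jG_{\rho^-}\quad\text{for }\sigma,\qquad \tau_{j+1}G_{\rho^+}+\gamma_{j+1}G_{\rho^-}\quad\text{for }\sigma^-.$$
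For either choice of $\gamma$, direct calculation gives
$$\varpi_j(\gamma_jf)=\gamma_{j+1}\varpi_jf+\tau_{j+1}f.$$
In particular $\varpi_j(\tau_jG_{\rho^-})=0$, and $\varpi_j$ takes the first contribution to the second.

*Step 2: all permutations.* Assume (3) for $\sigma$. Let $i\ne p$ with $\sigma(i)=a>b=\sigma(i+1)$. We apply $\pi_i$ to obtain (3) for $\sigma^-=\sigma s_i$. Every permutation is reached from Step 1 by such steps.

Only the intervals $J_i$ and $J_{i+1}$ change. Also, exchanging positions $i$ and $i+1$ in $\sigma$ or in $\rho$ affects the weight of a letter only if it occupies one of these two positions in both permutations.

Suppose $i<p$. Then
$$J_{i+1}(\sigma^-)=J_i(\sigma),\qquad J_i(\sigma^-)=J_{i+1}(\sigma)\cap[b,a).$$
The terms with $\rho(i+1)<a$ have a descent at $i$. The map $\rho\mapsto\rho s_i$ takes them bijectively to the terms for $\sigma^-$, preserving weights.

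If other terms exist, then $h_i=h_{i+1}$, and they are the terms with both $\rho(i)$ and $\rho(i+1)$ in $J_i(\sigma)$. They come in pairs $\{\rho,\rho s_i\}$ of equal weight, since the letter $a$ has weight $1$ in either position. These pairs vanish because $\pi_i(G_\rho+G_{\rho s_i})=0$.

Suppose $i>p$. Then
$$J_i(\sigma^-)=J_{i+1}(\sigma),\qquad J_{i+1}(\sigma^-)=J_i(\sigma)\cap[b,a].$$
The terms with $\rho(i)>b$ have a descent at $i$. They map, preserving weights, to those terms for $\sigma^-$ whose entry at position $i+1$ exceeds $b$.

If other terms exist, then again $h_i=h_{i+1}$. They have both entries in $J_{i+1}(\sigma)$ and come in pairs $\rho^-<\rho^+=\rho^-s_i$. Such a pair has equal weights, and vanishes, unless $\rho^+(i)=b$. In that case, up to the common weight of the other letters, it gives
$$\pi_i(\tau_bG_{\rho^+}+q_bG_{\rho^-})=(\tau_b-q_b)G_{\rho^-}=G_{\rho^-}.$$
These are exactly the remaining terms for $\sigma^-$. In them $b$ moves from position $i$ to position $i+1$ and has weight $1$. ∎

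**Lemma 4.** *For $\sigma\in S_n$ and $1\le p\le n$,*
$$R_p^tG_\sigma(X;Z)=\sum_{\rho\in S_n:\ \sigma\prec_p\iota_p\rho}g(\sigma,\iota_p\rho)\,G_\rho(X;Z),$$
*where the letter $n+1$ is given weight $1$.*

*Proof.* The left side has degree at most $n-i$ in $X_i$, so it lies in the span of the $G_\rho$ with $\rho\in S_n$. Work in $S_{n+1}$ with $Y=Z$ and $Z_{n+1}=t$. By Lemma 2, the coefficient of $G_\rho$ is
$$\Phi_e^\rho(R_p^tG_\sigma)=\Phi_{\iota_pe}^{\iota_p\rho}(G_\sigma).$$
This is the coefficient of $G_{\iota_p\rho}$ in $G_{\iota_pe}G_\sigma$.

The variety $\Omega_{\iota_pe}=\{F:e_{n+1}\in F_p\}$ is the zero scheme of a regular section of $\mathrm{Hom}(\mathbb Ce_{n+1},\mathbb C^{n+1}/F_p)$. The Koszul resolution gives $G_{\iota_pe}\equiv H$. Now apply Lemma 3 with $m=n+1$. The letter $n+1$ moves left and has weight $t/Z_{n+1}=1$. ∎

**Proof of Theorem A.** Let $O_k=\hat\pi_i$ if move $k$ is $\mathsf A_i$ or $\mathsf B_i$. Let $O_k=R_p^{Y_a}$ if it is $\mathsf R_p$ and deletes $a$. For a reduction, Lemma 2 gives
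$$C_{u,v}^w=O_r\cdots O_1G_v(X;Z).$$
The right side contains no $X$ variable, so it equals its coefficient of $G_e$. Expand each operator by (1) or Lemma 4. The result is
$$\sum_P\prod_{(a,j)\in Q(P)}q_{aj}\prod_{(a,j)\in Q'(P)}(1+q_{aj}).$$
Dividing by $\beta^d$ gives the formula, and $|Q(P)|\geq d$ by Section 2.

A weak reduction has $\ell(w)-\ell(u)$ moves of types $\mathsf A$ and $\mathsf B$, since deletions preserve this difference. Also $\beta\hat\pi_i=(1+\beta x_i)\partial_i$, where $\partial_i$ is the usual divided difference. So $\beta^{-d}O_r\cdots O_1G_v$ is regular at $\beta=0$, and again $|Q(P)|\ge d$. Its value at $\beta=0$ is the corresponding composite of divided differences and substitutions, applied to the Schubert polynomial $\mathfrak S_v(x;z)$.

It remains to justify $\mathsf B_i$ at $\beta=0$. The coefficient of $\mathfrak S_w$ in $\mathfrak S_uf$ is $\partial_w(\mathfrak S_uf)|_{x=y}$. When $us_i>u$ and $ws_i<w$, we have
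$$\partial_w(\mathfrak S_uf)=\partial_{ws_i}(\mathfrak S_u\,\partial_if)=\partial_w(\mathfrak S_{us_i}\,\partial_if),$$
as required. ∎

**Example.** The pair $(1342,4231)$ has the reduction $\mathsf A_1,\mathsf A_2,\mathsf R_3,\mathsf R_2,\mathsf A_1,\mathsf R_1,\mathsf R_1$. It deletes $4,3,1,2$ in that order. Take $v=4123$ and write $\tau_{ij}=1+q_{ij}$. After two, three and four moves we obtain
$$G_{1243}+G_{1423},\qquad q_{43}+\tau_{43}G_{1324}+G_{1423},$$
$$\text{constant}+\tau_{32}(\tau_{43}+q_{33})G_{2134}+\tau_{33}G_{3124}.$$
The remaining moves give
$$C_{1342,\,4123}^{4231}=\tau_{11}\tau_{32}(\tau_{43}+q_{33})+\tau_{33}(q_{12}+\tau_{12}q_{21}+q_{11}q_{12}).$$

## 5. Characters of adjoint line bundles

Let $T$ be a complex torus with character lattice $\Lambda$. Let it act linearly on $\mathbb A^N$, with coordinate functions $a_i$ of weights $\lambda_i$. Assume that the $\lambda_i$ lie in an open half-space. They need not be linearly independent. A finitely generated $\Lambda$-graded $\mathbb C[a_1,\dots,a_N]$-module $P$ then has a character $\operatorname{ch}P=\sum_\mu(\dim P_\mu)e^\mu$.

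A *datum of weight $\kappa\in\Lambda_{\mathbb Q}$ over $\mathbb A^N$* is a tuple $(W,L,\Delta,A)$. Here $W$ is a smooth irreducible $T$-variety with an equivariant projective morphism to $\mathbb A^N$, and $L$ is an equivariant line bundle. The $\mathbb Q$-divisors $\Delta$ and $A$ are supported on a $T$-stable reduced snc divisor $\Sigma$. We require:

* **(D1)** For some $m\ge1$, the bundle $L^m$ has a section $s$ of weight $m\kappa$ with divisor $m\Delta$.
* **(D2)** $A$ is ample.
* **(D3)** For all small $\varepsilon>0$, the coefficients of $\Delta-\varepsilon A$ lie in $[0,1)$.

In particular $0\le\Delta\le\Sigma$. The bundle $L$ is $\mathbb Q$-linearly equivalent to $\varepsilon A+(\Delta-\varepsilon A)$, an ample divisor plus an snc divisor with coefficients in $[0,1)$. As the base is affine, relative Kawamata–Viehweg vanishing [KMM, Theorem 1-2-3] gives
$$H^k(W,\omega_W\otimes L)=0\qquad(k>0).\tag{4}$$

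**Proposition 5.** *For any datum of weight $\kappa$, the character of $H^0(W,\omega_W\otimes L)$ is a finite sum, with repetitions allowed, of terms*
$$\frac{e^\mu}{\prod_{i\in S}(1-e^{\lambda_i})},\qquad S\subseteq[N],\quad \mu=\kappa+\sum_{i\in S}\theta_i\lambda_i\in\Lambda,\quad 0<\theta_i\le1.$$

*Proof.* We use induction on $N$.

*The case $N=0$.* Here $W$ is projective. We must show that a nonzero section $\eta$ of $\omega_W\otimes L$ of weight $\mu$ has $\mu=\kappa$. The quotient $\eta^m/s$ is a section of $\omega_W(\Sigma)^m$ of weight $\nu=m(\mu-\kappa)$.

Let $\zeta$ be a one-parameter subgroup of $T$. By the Białynicki-Birula decomposition, there is a $\zeta$-fixed point $x$ at which all cotangent weights are nonnegative. Taking residues identifies the fibre of $\omega_W(\Sigma)$ at $x$ with the determinant of the cotangent space of the stratum of $(W,\Sigma)$ through $x$. So this fibre has nonnegative weight.

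The leading term of $\eta^m/s$ at $x$ is a nonzero vector in $\mathrm{Sym}^kT_x^*W\otimes\omega_W(\Sigma)^m|_x$ for some $k$. Thus $\langle\nu,\zeta\rangle\ge0$. Since $\zeta$ is arbitrary, $\nu=0$.

*Compactifying the last coordinate.* Let $N>0$. A multiple of $A$ gives an equivariant closed embedding of $W$ in $\mathbb P\times\mathbb A^N$, for some projective space $\mathbb P$. Take its closure in $\mathbb P\times\mathbb A^{N-1}\times\mathbb P^1$. Then take an equivariant log resolution $\overline W$ by blowing up centres outside $W$. Such a resolution exists by functorial desingularization preserving the snc locus [BM].

Let $W_\infty=\sum_Em_EE$ be the pullback of the divisor $a_N=\infty$; it may be empty. Its complement is $W$, and the union of its support with the closure of $\Sigma$ is snc. The variety $\overline W$ and the components $E$ are smooth $T$-varieties, projective over $\mathbb A^{N-1}$.

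The resolution has a relatively ample divisor supported on $W_\infty$. Adding a large multiple of the pullback of $\mathcal O(1,1)$ gives an ample class that restricts to a positive multiple of $A$. Hence $A$ extends to an ample $\mathbb Q$-divisor $\overline A$. Let $\alpha_E$ be its coefficient along $E$. After adding a multiple of the base-point-free divisor $W_\infty$ and perturbing, we may assume that the numbers $\alpha_E/m_E$ are positive and distinct.

Extend $L$ to an equivariant line bundle $L_0$, by taking the closure of the divisor of a semi-invariant rational section. Let $m\overline\Delta$ be the divisor of $s$ as a rational section of $L_0^m$. Twisting $L_0$ by multiples of the components $E$, we may assume that $\overline\Delta$ has coefficient $\delta_E\in(0,1]$ along each $E$. Then $(\overline W,L_0,\overline\Delta,\overline A)$ is a datum of weight $\kappa$ over $\mathbb A^{N-1}$.

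*Filtering by poles at infinity.* For integers $r$, put
$$\gamma(E,r)=\frac{\delta_E+r-\varepsilon\alpha_E}{m_E}.$$
For small $\varepsilon>0$, the values with $0\le r<m_E$ are distinct and lie in $(0,1)$, and their order does not depend on $\varepsilon$. List these pairs in increasing order as $(E_0,r_0),\dots,(E_{h-1},r_{h-1})$. Set $L_{k+1}=L_k(E_k)$, so that $L_h=L_0(W_\infty)$. Adjunction gives exact sequences
$$0\to\omega_{\overline W}\otimes L_k\to\omega_{\overline W}\otimes L_{k+1}\to\omega_{E_k}\otimes L_k|_{E_k}\to0.\tag{5}$$

Fix $k$, and write $(E,r)=(E_k,r_k)$ and $L_k=L_0(\sum_{E'}r_{E'}E')$. Thus $r_E=r$. Define
$$\theta=\frac{\delta_E+r}{m_E}\in(0,1],\qquad \Delta'=\overline\Delta+\sum_{E'}r_{E'}E'-\theta W_\infty,\qquad A'=\overline A-\frac{\alpha_E}{m_E}W_\infty.$$
Neither $\Delta'$ nor $A'$ contains $E$. We claim that $(E,L_k|_E,\Delta'|_E,A'|_E)$ is a datum of weight $\kappa+\theta\lambda_N$ over $\mathbb A^{N-1}$.

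For (D1), replace $s$ by a power so that $m\theta$ is an integer. Near $W_\infty$, the section $s\,a_N^{m\theta}$ of $L_k^m$ has divisor $m\Delta'$. Its restriction to $E$ is the required section.

Condition (D2) holds because $\mathcal O(W_\infty)|_E$ is trivial as a line bundle.

For (D3), let $E'\ne E$ be another component of $W_\infty$. Our ordering gives
$$\gamma(E',r_{E'}-1)<\gamma(E,r)<\gamma(E',r_{E'}).$$
This includes the extreme cases, since $\gamma(E',-1)<0$ and $\gamma(E',m_{E'})>1$. The coefficient of $E'$ in $\Delta'-\varepsilon A'$ is
$$m_{E'}\bigl(\gamma(E',r_{E'})-\gamma(E,r)\bigr),$$
which therefore lies in $(0,1)$. The coefficients along the closure of $\Sigma$ are those of $\Delta-\varepsilon A$. By the snc condition, restriction to $E$ preserves these coefficients and gives snc support. This proves the claim.

*Conclusion.* Continue the sequence of line bundles by $L_{k+h}=L_k(W_\infty)$. Near $W_\infty$, the sheaf $\mathcal O(W_\infty)$ is generated by $a_N$. So replacing $k$ by $k+h$ only shifts the weights of the quotient in (5) by $\lambda_N$.

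By (4), $\omega_{\overline W}\otimes L_0$ and all these quotients have no higher cohomology. By induction on $k$, neither does any $\omega_{\overline W}\otimes L_k$. Thus (5) is exact on global sections. The union of the spaces $H^0(\overline W,\omega_{\overline W}\otimes L_k)$ is $H^0(W,\omega_W\otimes L)$. Therefore
$$\operatorname{ch}H^0(W,\omega_W\otimes L)=\operatorname{ch}H^0(\overline W,\omega_{\overline W}\otimes L_0)+\sum_{k=0}^{h-1}\frac{\operatorname{ch}H^0(E_k,\omega_{E_k}\otimes L_k|_{E_k})}{1-e^{\lambda_N}}.$$
The induction hypothesis applies to each character on the right, and gives terms of the required form. ∎

## 6. Proof of Theorem B

All resolutions of $\Omega_u$, $\Omega_v$ and $M_v$ below are equivariant and obtained by blowing up. Each carries an invariant effective divisor with snc support whose negative is relatively ample. By *strata* we mean the intersections of components of this divisor, including the whole variety. For $\widetilde\Omega^w$ we use the strata of $\Gamma$.

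**Step 1: representing the second factor.** We construct an affine space $M=\mathbb A^N$ and an equivariant projective morphism $\mathcal Z\to\mathcal F\times M$ with two properties:

* the class $[\mathcal O_{\mathcal Z}]$ pushes forward to $(-1)^{\ell(v)}G_v(X;Z)$, where $Z=Y$ in part (b);
* every stratum of $\mathcal Z$ is smooth over $\mathcal F$.

For (a), let $M=\mathrm{Hom}(V,\mathbb C^n)$, where a second torus acts on the target with characters $Z_j$. Let $T$ be the product of the two tori. The coordinates on $M$ have characters $Y_i/Z_j$.

The matrix Schubert variety $M_v\subseteq M$ is stable under $B$ and the second torus. It has codimension $\ell(v)$, rational singularities, and K-class $(-1)^{\ell(v)}G_v(Y;Z)$ [KM]. Take a resolution $\widetilde M_v$ and put
$$\mathcal Z=GL(V)\times^B\widetilde M_v\longrightarrow GL(V)\times^BM\cong\mathcal F\times M.$$
The first property holds because the $i$th character of $B$ induces the line bundle $X_i$. The second holds because the strata are homogeneous bundles with smooth fibres.

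For (b), let $T$ be the diagonal torus, acting by conjugation on the unipotent radical $M$ of $B$. The coordinates have characters $Y_i/Y_j$ with $i>j$. Let $\rho:\widetilde\Omega_v\to\Omega_v$ be a $B^-$-equivariant resolution, and put
$$\mathcal Z=M\times\widetilde\Omega_v,\qquad(\alpha,x)\mapsto(\alpha\rho(x),\alpha).$$
The first property follows by restricting to $\alpha=1$. The second holds because the Lie algebras of $M$ and $B^-$ together span $\mathfrak{gl}_n$.

**Step 2: a datum.** Take a $B^-$-equivariant resolution $\widetilde\Omega_u$, and set
$$W=\widetilde\Omega^w\times_{\mathcal F}\widetilde\Omega_u\times_{\mathcal F}\mathcal Z,\qquad f:W\to M.$$
The strata of the first two factors map transversally to each other in $\mathcal F$, because they are stable under $B$ and $B^-$ respectively. The strata of the third factor are smooth over $\mathcal F$. So $W$ is smooth of pure dimension $N-d$, or empty.

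Pull back $\Gamma$ and $\Gamma_0$ from (F4), together with the chosen divisors $\Theta_1$ on $\widetilde\Omega_u$ and $\Theta_2$ on $\mathcal Z$. By transversality, $\Gamma$ remains reduced. Moreover $\Gamma,\Theta_1,\Theta_2$ share no components, and their union is snc.

The divisor $-\Theta_1-\Theta_2$ is relatively ample for $W\to\widetilde\Omega^w\times M$. Hence $A=k\Gamma_0-\Theta_1-\Theta_2$ is ample for large $k$. On each component of $W$, the tuple $(W,\mathcal O(\Gamma),\Gamma,A)$ is a datum of weight $0$.

**Step 3: duality.** Transversality, the projection formula, (F4) and (2) give
$$f_*[\mathcal O_W(-\Gamma)]=(-1)^dC_{u,v}^w\quad\text{in }K_T(M)=\mathbb Z[\Lambda].$$
Put $t_i=e^{\lambda_i}$, and let a bar denote the involution $e^\mu\mapsto e^{-\mu}$. The class of $\omega_M$ is $t_1\cdots t_N$, and $\dim M-\dim W=d$. Grothendieck duality therefore gives
$$f_*[\omega_W(\Gamma)]=t_1\cdots t_N\,\overline{C_{u,v}^w}.$$
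By (4), the left side equals $\prod_i(1-t_i)\cdot\operatorname{ch}H^0(W,\omega_W(\Gamma))$. Proposition 5 now writes $C_{u,v}^w$ as a finite sum of terms
$$e^\nu\prod_{i\notin S}(t_i-1),\qquad \nu=\sum_{i\in S}(1-\theta_i)\lambda_i\in\Lambda,\quad 0<\theta_i\leq 1.\tag{6}$$

**Step 4: integrality.** In both cases the $\lambda_i$ are the columns of the incidence matrix of a directed graph. This matrix is totally unimodular. The polytope
$$\Bigl\{b\in[0,1]^S:\ \sum_{i\in S}b_i\lambda_i=\nu\Bigr\}$$
is nonempty by (6), so it has an integral vertex. Thus $e^\nu=\prod_{i\in S'}t_i$ for some $S'\subseteq S$. The term (6) equals
$$\prod_{i\in S'}\bigl(1+(t_i-1)\bigr)\prod_{i\notin S}(t_i-1),$$
which is a sum of squarefree monomials in the $t_i-1$.

These variables are the $\beta(y_i\ominus z_j)$ in case (a), and the $\beta(y_i\ominus y_j)$ with $i>j$ in case (b). No monomial has degree less than $d$. In case (a) this was shown in Section 2. In case (b) the same argument applies with $y_i=i$, since every variable then has positive leading coefficient in $\beta$. Dividing by $\beta^d$ proves Theorem B. ∎
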